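\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\EMD}{EMD}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Two random points per cube: a short proof of the sharp\\
$L_1$-distortion bound for earth mover distance on grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gartland, Ostrovskii, Rabani and Young proved that, for $d\ge2$, the transportation cost space over the grid $\{1,\dots,m\}^d$ has $L_1$-distortion $\Omega(d\log m)$. Their argument covers $d\ge3$ and relies on a separate theorem of Gartland and Ostrovskii for $d=2$. We give one short, self-contained proof for all $d\ge2$. At each scale, we cut the grid into cubes and put one random source and one random sink in every cube.
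\end{abstract}

\section{Introduction}

Let $[m]=\{1,\dots,m\}$. Give $[m]^d$ the $\ell_1$ metric, and call two points at distance $1$ an \emph{edge}. The transportation cost space $\TC([m]^d)$ consists of the signed measures on $[m]^d$ of total mass zero, with the optimal transport norm. In dual form, this norm is
\[
\|\mu\|=\max\{\mu(f): f\text{ is $1$-Lipschitz}\},
\qquad\text{where }\mu(f)=\int f\,d\mu .
\]
The space $\EMD([m]^d)$ consists of the probability measures on $[m]^d$, with distance $\|\mu-\nu\|$. A map $F$ from either space to $L_1=L_1[0,1]$ has distortion at most $D$ if, after rescaling, $\|\mu-\nu\|\le\|F(\mu)-F(\nu)\|_1\le D\|\mu-\nu\|$ for all $\mu,\nu$. It need not be linear.

\begin{theorem}
For all $m,d\ge2$, every embedding of $\TC([m]^d)$ or of $\EMD([m]^d)$ into $L_1$ has distortion at least $10^{-4}\,d\log_2m$.
\end{theorem}

\paragraph{Previous results.}
The matching upper bound $O(d\log m)$ follows from work of Charikar \cite{Ch} and Fakcharoenphol, Rao and Talwar \cite{FRT}. Khot and Naor \cite{KN} proved the lower bound $\Omega(d)$ for $m=2$. For $d=2$, Naor and Schechtman \cite{NS} proved $\Omega(\sqrt{\log m})$, and Gartland and Ostrovskii \cite{GO} improved this to $\Omega(\log m)$. The theorem above, with an unspecified universal constant, is due to Gartland, Ostrovskii, Rabani and Young \cite[Theorem~1.1 and Corollary~1.2]{GORY}.

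The only previous proof we know has two separate halves. For $d\ge3$, \cite{GORY} puts signed uniform measures on a sparse random family of dyadic cubes, corrects their total mass, and applies the isoperimetric theorems of Bollob\'as and Leader \cite{BL}. For $d=2$ it quotes \cite{GO}, which uses cross-shaped measures, a reduction to simply connected sets, and planar topology. The authors of \cite{GORY} remark that neither method seems to extend to the other case.

\paragraph{What is new.}
Our contribution is a simpler proof. It comes from a different choice of test measures, given in \eqref{eq:mu} below.
\begin{itemize}
\item The measures have mass zero on every cube. Hence the variance of the mass they give to a set is controlled by the \emph{boundary} of the set, whereas \cite{GORY} controls it by the volume. This makes one argument work for all $d\ge2$, so the planar theorem of \cite{GO} is reproved along the way.
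\item The measures consist of point masses, and the sources are independent of the sinks. Their cost is bounded below by one application of Jensen's inequality. No sparsification, mass correction or conditional distribution has to be analyzed.
\item The only isoperimetry needed is a count of axis-parallel lines. The theorems of \cite{BL} are not used.
\end{itemize}

We keep the outer framework of \cite{NS,GO,GORY}: linearize, pass to level sets, and sum over scales. As in \cite{GORY}, we test the cost against a distance function, and we use first moments at coarse scales and second moments at fine ones. Choosing one random point per cube is known as jittered sampling. The observation that only the cubes cut by a set contribute to the variance is classical in discrepancy theory \cite{BC,PS}. Playing volume against boundary across scales is familiar from the embeddings of $W^{1,1}$ into Besov spaces \cite{Ko}.

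\paragraph{Two standard facts.}
We use the following classical facts. Neither concerns transportation cost, and short proofs of both are in the appendix.

\begin{fact}[Loomis--Whitney \cite{LW}]\label{f:LW}
If $A\subset\Z^d$ is finite and $\pi_i$ deletes the $i$th coordinate, then $\prod_{i=1}^d|\pi_iA|\ge|A|^{d-1}$.
\end{fact}

\begin{fact}[Linearization; see \cite{GNS,JMS,NS}]\label{f:lin}
Suppose that a ball in a finite-dimensional normed space $X$ embeds into $L_1$ with distortion less than $D$. Then there are a probability space $\Omega$ and a linear map $T\colon X\to L_1(\Omega)$ with $\|v\|\le\|Tv\|_1\le D\|v\|$ for all $v\in X$.
\end{fact}

\section{The proof}

Fix $d\ge2$. Until the last paragraph of this section, assume that $m=2^k$ with $k\ge2$, and write $N=m^d$. The letter $r$ ranges over the $k-1$ scales $2,4,\dots,m/2$.

Partition $[m]^d$ into $N/r^d$ translates $Q$ of $[r]^d$. In each cube $Q$ choose two uniformly random points $x_Q,y_Q$, with all choices independent, and set
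\begin{equation}\label{eq:mu}
\mu_r=r^{d-1}\sum_Q(\delta_{x_Q}-\delta_{y_Q}).
\end{equation}
We show that $\mu_r$ is expensive to transport at every scale (Lemma~\ref{l:cost}), while any one set sees little of these measures, even after summing over all scales (Lemma~\ref{l:cut}).

\begin{lemma}\label{l:cost}
For every scale $r$, we have $\E\|\mu_r\|\ge dN/28$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of the points $y_Q$. Each point of the grid lies in $Y$ with probability $r^{-d}$. So for fixed $x$, Jensen's inequality gives
\[
e^{-\frac8r\E\dist(x,Y)}
\le\E\sum_{y\in Y}e^{-\frac8r\|x-y\|_1}
\le\Big(\frac1r\sum_{j\in\Z}e^{-8|j|/r}\Big)^d
\le\Big(\frac1r+\frac14\Big)^d
\le\Big(\frac34\Big)^d,
\]
where we used $\sum_{j\ge1}e^{-8j/r}\le r/8$. Hence $\E\dist(x,Y)\ge\frac{dr}8\ln\frac43\ge dr/28$. The function $\dist(\cdot,Y)$ is $1$-Lipschitz and vanishes on $Y$, and each $x_Q$ is independent of $Y$. Therefore
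\[
\E\|\mu_r\|\ge r^{d-1}\sum_Q\E\dist(x_Q,Y)\ge r^{d-1}\cdot\frac N{r^d}\cdot\frac{dr}{28}=\frac{dN}{28}.\qedhere
\]
\end{proof}

For a subset $A$ of a grid, let $\partial A$ be the set of edges of that grid with exactly one endpoint in $A$.

\begin{lemma}\label{l:iso}
If $A\subseteq[s]^d$ and $a=|A|^{1/d}$, then
\[
|\partial A|\ \ge\ d\,a^{d-1}\Big(1-\frac as\Big)\ \ge\ a^{d-1}\Big(1-\frac{|A|}{s^d}\Big).
\]
\end{lemma}

\begin{proof}
The number of axis-parallel lines of $[s]^d$ that meet $A$ is $\sum_i|\pi_iA|$. By Fact~\ref{f:LW} and the AM--GM inequality, this is at least $da^{d-1}$. At most $d|A|/s=da^d/s$ of these lines lie entirely in $A$, and each of the others contains its own edge of $\partial A$. This proves the first inequality. The second is $d(1-t)\ge1-t^d$ with $t=a/s\in[0,1]$.
\end{proof}

\begin{lemma}\label{l:cut}
For every $A\subseteq[m]^d$, we have $\displaystyle\sum_r\E|\mu_r(A)|\le\frac{40}d\,|\partial A|$.
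\end{lemma}

\begin{proof}
Replacing $A$ by its complement changes neither side, so we may assume $0<|A|\le N/2$. Put $a=|A|^{1/d}$ and $b=|\partial A|$.

Fix $r$, and let $\alpha_Q=|A\cap Q|/r^d$. The variables $\one_A(x_Q)-\one_A(y_Q)$ are independent and have mean zero. Each has absolute value $1$ with probability $2\alpha_Q(1-\alpha_Q)$ and is $0$ otherwise. By Lemma~\ref{l:iso} applied inside $Q$, the number of edges of $\partial A$ with both endpoints in $Q$ is at least
\[
(\alpha_Qr^d)^{1-1/d}(1-\alpha_Q)\ \ge\ r^{d-1}\alpha_Q(1-\alpha_Q).
\]
The cubes are disjoint, so we obtain the two bounds
\begin{align}
\E|\mu_r(A)|&\le r^{d-1}\sum_Q2\alpha_Q=\frac{2a^d}r,\label{eq:first}\\
\E|\mu_r(A)|^2&=r^{2d-2}\sum_Q2\alpha_Q(1-\alpha_Q)\le2r^{d-1}b.\label{eq:second}
\end{align}
It remains to sum two geometric series.

\emph{Coarse scales, $r>2a/3$.} If there is such a scale, then $a<3m/4$, because $r\le m/2$. Lemma~\ref{l:iso} then gives $b\ge da^{d-1}/4$. By \eqref{eq:first}, these scales contribute at most
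\[
\sum_{r>2a/3}\frac{2a^d}r\le6a^{d-1}\le\frac{24b}d.
\]

\emph{Fine scales, $r\le2a/3$.} Since $|A|\le N/2$, Lemma~\ref{l:iso} gives $b\ge a^{d-1}/2$. By \eqref{eq:second} and Cauchy--Schwarz, these scales contribute at most
\[
\sum_{r\le2a/3}\sqrt{2r^{d-1}b}
\le2b\sum_{r\le2a/3}\Big(\frac ra\Big)^{(d-1)/2}
\le\frac{2b}{1-2^{-1/2}}\Big(\frac23\Big)^{(d-1)/2}
\le\frac{16b}d.
\]
The middle step uses $d\ge2$. The last step uses $2/(1-2^{-1/2})<7$ and $d(2/3)^{(d-1)/2}\le20/9$; the maximum over integers $d$ is at $d=5$. Adding the two contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of the theorem]
We first note that every $f\colon[m]^d\to\R$ satisfies
\begin{equation}\label{eq:poincare}
\sum_r\E|\mu_r(f)|\le\frac{40}d\sum_{\text{edges }uv}|f(u)-f(v)|.
\end{equation}
Indeed, adding a constant to $f$ changes neither side, so let $f\ge0$ and put $A_t=\{f>t\}$. Then $\mu_r(f)=\int_0^\infty\mu_r(A_t)\,dt$ and $\sum_{uv}|f(u)-f(v)|=\int_0^\infty|\partial A_t|\,dt$. So \eqref{eq:poincare} follows by integrating Lemma~\ref{l:cut}.

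Now suppose that $\TC([m]^d)$ or $\EMD([m]^d)$ embeds into $L_1$ with distortion less than $D$. In both cases a ball of $\TC([m]^d)$ does too, because adding the uniform probability measure carries a small ball about $0$ isometrically into $\EMD([m]^d)$. Let $T$ be the linear map given by Fact~\ref{f:lin}. Fix a grid point $o$, and for $\omega\in\Omega$ put $f_\omega(x)=T(\delta_x-\delta_o)(\omega)$. By linearity, $(T\mu)(\omega)=\mu(f_\omega)$ for almost every $\omega$. We apply \eqref{eq:poincare} to $f_\omega$ and integrate over $\omega$. Together with Lemma~\ref{l:cost}, this gives
\[
(k-1)\frac{dN}{28}
\le\sum_r\E\|\mu_r\|
\le\sum_r\E\|T\mu_r\|_1
\le\frac{40}d\sum_{\text{edges }uv}\|T(\delta_u-\delta_v)\|_1
\le40DN,
\]
since there are at most $dN$ edges and each has $\|\delta_u-\delta_v\|=1$. Thus
\begin{equation}\label{eq:dyadic}
D\ge\frac{(k-1)d}{1120}\qquad\text{when $m=2^k$ and $k,d\ge2$.}
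\end{equation}

Finally, let $m\ge2$ be arbitrary. Real $1$-Lipschitz functions extend from any subset of a metric space, so an isometric embedding of grids induces isometric embeddings of their $\TC$ and $\EMD$ spaces. If $m\ge4$, apply \eqref{eq:dyadic} to the subgrid $[2^k]^d$ with $k=\lfloor\log_2m\rfloor$, and note that $k-1\ge\frac13\log_2m$. If $m\le3$ and $d\ge6$, then $[m]^d$ contains $[4]^{\lfloor d/3\rfloor}$ isometrically, because $[2]^3$ contains a geodesic with four vertices. Then \eqref{eq:dyadic} gives $D\ge\lfloor d/3\rfloor/1120\ge d/4480$. In both cases $D\ge10^{-4}d\log_2m$. If $m\le3$ and $d\le5$, the claimed bound is less than $1$ and there is nothing to prove.
\end{proof}

\paragraph{Remark: why the plane is no longer special.}
Dropping the factor $1-\alpha_Q$ in \eqref{eq:second} leaves the volume bound $2r^{d-2}|A|$, which is the analogue of the variance estimate in \cite{GORY}. That bound decays toward fine scales only when $d\ge3$. The factor $1-\alpha_Q$ comes from putting a source and a sink in the same cube. It gives the bound $2r^{d-1}|\partial A|$, which decays for every $d\ge2$.

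\appendix
\section{Proofs of the two standard facts}

Neither proof is new. The first is Han's entropy argument \cite{Han}. The second is the averaged-derivative argument of Johnson, Maurey and Schechtman \cite{JMS}; see also \cite{GNS}.

\begin{proof}[Proof of Fact~\ref{f:LW}]
Assume $A\ne\emptyset$, let $Z$ be uniform on $A$, and let $H$ denote entropy. Then
\[
\log|\pi_iA|\ge H(\pi_iZ)=H(Z)-H(Z_i\mid\pi_iZ)\ge H(Z)-H(Z_i\mid Z_1,\dots,Z_{i-1}).
\]
By the chain rule, the right-hand sides sum over $i$ to $(d-1)H(Z)=(d-1)\log|A|$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{f:lin}]
Let $F$ be an embedding of a ball with distortion $K<D$, and let $t>2K$. Write $B_R$ for the ball of radius $R$ about $0$ in $X$. After translating and rescaling, we may assume that $F$ is defined on $B_{t^2+t+2}$ and satisfies $\|x-y\|\le\|F(x)-F(y)\|_1\le K\|x-y\|$.

Let $G$ be the convolution of $F$ with a smooth probability density supported in $B_1$. On a neighborhood of $B=B_{t^2+t}$, the map $G$ is continuously differentiable, $K$-Lipschitz, and within distance $K$ of $F$. Give $B$ normalized volume, and define a linear map
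\[
S\colon X\to L_1(B;L_1)=L_1(B\times[0,1]),\qquad (Sv)(x)=G'(x)v.
\]
Then $\|Sv\|_1\le K\|v\|$. For a unit vector $v$ and $x\in B_{t^2}$,
\[
t-2K\le\|G(x+tv)-G(x)\|_1\le\int_0^t\|G'(x+sv)v\|_1\,ds.
\]
Integrate over $x\in B_{t^2}$. Since $B_{t^2}+sv\subseteq B$ for $0\le s\le t$, we get $(t-2K)\vol(B_{t^2})\le t\vol(B)\|Sv\|_1$. That is,
\[
\|Sv\|_1\ge c_t:=(1-2K/t)(1+1/t)^{-\dim X}.
\]
As $t\to\infty$ we have $c_t\to1$. Choose $t$ with $K/c_t\le D$ and put $T=S/c_t$.
\end{proof}

\end{document}
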